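\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[only,llbracket,rrbracket]{stmaryrd}
\usepackage[matrix,arrow]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\tr}[1]{\llbracket #1\rrbracket}
\newcommand{\run}[2]{\langle #1\mid #2\rangle}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\llinred}{\lambda^{\to}_{\mathit{lin}}}
\newcommand{\lalgred}{\lambda^{\to}_{\mathit{alg}}}
\newcommand{\llineq}{\lambda^{=}_{\mathit{lin}}}
\newcommand{\lalgeq}{\lambda^{=}_{\mathit{alg}}}

\title[The algebraic CPS simulations through evaluation contexts]
{Call-by-value, call-by-name and evaluation contexts:\\
a short proof of the algebraic simulations}
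\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $\lambda$-calculus with linear combinations of terms can be evaluated by name
or by value, and its algebraic laws can be read as equalities or as rewrite
rules. Assaf, D\'iaz-Caro, Perdrix, Tasson and Valiron proved that the four
resulting languages simulate each other. We give a short proof, for the same
translations and under the same hypotheses. Once the colon translation is
indexed by evaluation contexts, a single induction, with no subcases, yields all
the continuation-passing simulations. The same contexts give a short proof of
completeness. For call-by-name this is the published statement. For
call-by-value the published completeness statement is false; we give a
counterexample and prove an exact replacement.
\end{abstract}

\maketitle

\section{Introduction}

Linear combinations of $\lambda$-terms were studied by Vaux~\cite{Vau09}, coming
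from linear logic, and by Arrighi and Dowek~\cite{AD08}, coming from quantum
computation. Their calculi disagree on how a function receives a sum. In the
first, which is call-by-name, $(\lambda x.\,xx)(y+z)$ reduces to $(y+z)(y+z)$.
In the second, which is call-by-value, it reduces to $yy+zz$. They also disagree
on the status of the algebraic laws, which are equalities in the first and
rewrite rules in the second.

Assaf, D\'iaz-Caro, Perdrix, Tasson and Valiron~\cite{ADPTV14} separated these
two choices and obtained four languages. Their main result is the square of
simulations in Figure~\ref{fig:square}. The vertical arrows are easy. The work is
in the horizontal ones, which are given by two continuation-passing style (CPS)
translations.

\begin{figure}[ht]
\[
\xymatrix@C=7em@R=3em{
\lalgred \ar@{<->}[r]^{\text{Th.~\ref{th:sim}(1)}}
         \ar@<-1ex>[d]_{\text{Th.~\ref{th:eq}}} &
\llinred \ar@<1ex>[d]^{\text{Th.~\ref{th:eq}}}\\
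\lalgeq \ar@{<->}[r]_{\text{Th.~\ref{th:sim}(2)}} \ar@<-1ex>@{.>}[u] &
\llineq \ar@<1ex>@{.>}[u]
}
\]
\caption{The simulations. Only the dotted ones assume confluence.}
\label{fig:square}
\end{figure}

The proof in~\cite{ADPTV14} extends Plotkin's colon translation
$M:K$~\cite{Plo75}, which performs administrative reductions in advance. On an
application it is defined by cases on the function part. A reduction inside the
function part can move the term from one case to another, so the proof goes
through the rewrite rules a second time in that position and then needs a nested
induction. This is done once for each translation.

We replace $M:K$ by a term $\run{M}{E}$, where $E$ is an evaluation context of
the source language. It is linear in $M$, and it satisfies
\[
  \run{MN}{E}=\run{M}{E[\Box N]}\qquad\text{for every }M.
\]
The ring rules are then preserved by linearity, the rules that distribute an
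application become identities, and a reduction in function position is an
instance of the induction hypothesis. One lemma (Lemma~\ref{lem:step}) gives all
the horizontal arrows, together with the indifference properties.

The contexts also shorten the proof of completeness, because a target term is
decoded by filling the hole of its context. The call-by-value completeness
statement of~\cite{AP12,ADPTV14} turns out to be false
(Example~\ref{ex:counter}). It becomes true, and is then an equivalence, when one
side condition is removed from the source language (Theorem~\ref{th:complete}).
The simulations of Figure~\ref{fig:square} and call-by-name completeness need no
change.

\subsection*{Related works}
The languages, the fragments, the two translations and the simulation statements
are those of~\cite{ADPTV14}. That paper and the paper of Assaf and
Perdrix~\cite{AP12} contain the only earlier proofs known to us. The plan of
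proving completeness by an inverse translation, and the three forms of target
terms in Section~\ref{sec:complete}, come from~\cite{AP12}, which builds on Sabry
and Wadler~\cite{SW97}.

Our tools are well known for the ordinary $\lambda$-calculus. The division of a
simulation proof into an administrative lemma and a one-step lemma is
Plotkin's~\cite{Plo75}. Continuations are matched with evaluation contexts by
Sabry and Felleisen~\cite{SF93}; see also~\cite[Chapter~14]{Ama25}. On ordinary
terms, the recursion defining $\run{M}{E}$ is the search for a redex made by the
CK machine~\cite{FF86} or by Krivine's machine~\cite{Kri07}, which Danvy and
Nielsen call refocusing~\cite{DN04}. Lasnier, Yallop and Myreen~\cite{LYM26} use
evaluation contexts to simplify the simulation proof of a one-pass CPS
transformation. Treating $0$, scalars and sums as operations that commute with
contexts is the viewpoint of algebraic effects~\cite{PP01}, where
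Matache~\cite{Mat19} relates stacks to continuations. Our contribution is to apply
these ideas to the algebraic calculi, in which reduction is non-deterministic and
can merge or cancel unevaluated summands. No cited result is used in the proofs.

\subsection*{Plan of the paper}
Section~\ref{sec:lang} defines the languages. Section~\ref{sec:eq} proves the
vertical arrows of Figure~\ref{fig:square}, and Section~\ref{sec:cps} the
horizontal ones. Completeness is treated in Section~\ref{sec:complete} and the
composite arrows in Section~\ref{sec:rest}. Section~\ref{sec:disc} compares the
proofs.

\section{The languages}\label{sec:lang}

\subsection{Algebraic $\lambda$-calculi}
Scalars $\alpha,\beta$ range over a ring or a semiring. Terms are taken up to
renaming of bound variables, and $=$ always means identity of terms.
\[
\begin{array}{rcll}
M,N,Q&::=&B\mid MN\mid 0\mid\alpha\cdot M\mid M+N&\text{(terms)}\\
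V&::=&B\mid 0\mid\alpha\cdot V\mid V+V&\text{(values)}\\
B&::=&x\mid\lambda x.\,M&\text{(base terms)}
\end{array}
\]
Application associates to the left. We call $0$, $\alpha\cdot(-)$ and $(-)+(-)$
the \emph{linear constructors}, and write $o(M_i)$ for a linear constructor $o$
applied to its zero, one or two arguments $M_i$. The rules are given in
Figure~\ref{fig:rules}. For instance, $(A)$ stands for the three rules $0N\to0$,
$(\alpha\cdot M)N\to\alpha\cdot(MN)$ and $(M_1+M_2)N\to M_1N+M_2N$.

\begin{figure}[ht]
\emph{Beta rules and linearity of the application}
\[
\begin{array}{ll@{\qquad\quad}ll}
(\beta_n)&(\lambda x.\,M)\,N\to M[x:=N]&
(\beta_v)&(\lambda x.\,M)\,B\to M[x:=B]\\
(A)&o(M_i)\,N\to o(M_iN)&(A_l)&o(M_i)\,V\to o(M_iV)\\
&&(A_r)&B\,o(M_i)\to o(BM_i)
\end{array}
\]
\emph{Ring rules $(L)$}
\[
\begin{array}{l@{\qquad\quad}l}
M+(N+Q)\to(M+N)+Q&\alpha\cdot(\beta\cdot M)\to(\alpha\beta)\cdot M\\
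(M+N)+Q\to M+(N+Q)&\alpha\cdot(M+N)\to\alpha\cdot M+\alpha\cdot N\\
M+N\to N+M&1\cdot M\to M\\
\alpha\cdot M+\beta\cdot M\to(\alpha+\beta)\cdot M&0\cdot M\to0\\
\alpha\cdot M+M\to(\alpha+1)\cdot M&\alpha\cdot0\to0\\
M+M\to(1+1)\cdot M&0+M\to M
\end{array}
\]
\emph{Context rules: if $M\to M'$, then}
\[
(\xi_o)\ \ o(\dots M\dots)\to o(\dots M'\dots)\qquad
(\xi_l)\ \ MN\to M'N\qquad
(\xi_r)\ \ VM\to VM'
\]
\caption{The rewrite rules of~\cite{ADPTV14}.}\label{fig:rules}
\end{figure}

\begin{definition}
The following relations are generated by the rules shown.
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\to_n&\beta_n,A,L&\xi_o,\xi_l&\text{(the language $\lalgred$)}\\
\to_v&\beta_v,A_l,A_r,L&\xi_o,\xi_l,\xi_r&\text{(the language $\llinred$)}\\
\to_c&\beta_v,A_l,L&\xi_o,\xi_l&\text{(common steps)}\\
\to_L&L&\xi_o&\text{(outer ring steps)}
\end{array}
\]
A step is \emph{algebraic} if it is derived without a beta rule. A star denotes
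reflexive and transitive closure, and $s,t$ range over $\{n,v\}$.
\end{definition}

Note that ${\to_L}\subseteq{\to_c}\subseteq{\to_n}\cap{\to_v}$. In the languages
$\lalgeq$ and $\llineq$, algebraic steps can also be taken backwards. Over a ring
this relates any two terms, so these languages are considered relative to a set
of terms, such as the well-typed ones.

\begin{definition}
An \emph{$s$-fragment} is a set $S$ of terms closed under $\to_s$. For
$M,N\in S$, we write $M\Rightarrow_S N$ if either $M\to_sN$, or $N\to_sM$ by an
algebraic step. The pairs $(S,\Rightarrow_S)$ are the fragments of $\lalgeq$ (for
$s=n$) and of $\llineq$ (for $s=v$). The fragment is \emph{confluent} if any two
$\to_s^*$-reducts of a term of $S$ have a common $\to_s^*$-reduct.
\end{definition}

\subsection{Linear maps}\label{sec:linear}
For a set $G$ of base terms and applications, let $\Lin(G)$ be the set of terms
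built from elements of $G$ with linear constructors. This decomposition is
unique, and we call the elements of $G$ at its leaves the \emph{components} of
the term. Every map from $G$ to terms therefore extends uniquely to a map $F$ on
$\Lin(G)$ that is \emph{linear}, meaning that $F(o(M_i))=o(F(M_i))$.

Apart from $L$ and $\xi_o$, every rule rewrites an application. So a step from a
term of $\Lin(G)$ is either a $\to_L$ step or a step of one component. In
particular, base terms do not reduce, and values reduce only by $\to_L$, to
values.

\begin{lemma}\label{lem:linear}
Let $F$ be linear on $\Lin(G)$. If $M\in\Lin(G)$ and $M\to_LN$, then
$N\in\Lin(G)$ and $F(M)\to_LF(N)$.
\end{lemma}
\begin{proof}
A ring rule under uses of $\xi_o$ is a scheme built from metavariables and linear
constructors only, and every metavariable on its right occurs on its left. The
terms that instantiate the metavariables in $M$ belong to $\Lin(G)$, hence so
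does $N$. Replacing these terms by their images under $F$ gives the instance
$F(M)\to_LF(N)$ of the same scheme.
\end{proof}

\section{Simulations}

\subsection{Algebraic reduction versus algebraic equality}\label{sec:eq}
The vertical arrows follow from the usual Church--Rosser argument, as
in~\cite[Theorems 3.1--3.4]{ADPTV14}.

\begin{theorem}\label{th:eq}
Let $S$ be an $s$-fragment and $M\in S$.
\begin{enumerate}
\item If $M\to_sN$, then $M\Rightarrow_SN$.
\item If $S$ is confluent and $M\Rightarrow_S^*N$, then $M\to_s^*Q$ and
$N\to_s^*Q$ for some $Q$. If $N$ is a value, then $Q$ is a value and
$N\to_L^*Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) holds by definition. Part (2) is by induction on the length of the
sequence. Let $Q$ be a common reduct of $M$ and $N$, and let $N\Rightarrow_SN'$.
If $N'\to_sN$, then $Q$ is a reduct of $N'$. If $N\to_sN'$, confluence gives a
common reduct of $Q$ and $N'$. The claim on values was observed in
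Section~\ref{sec:linear}.
\end{proof}

\subsection{Call-by-name and call-by-value simulate each other}\label{sec:cps}
From now on we fix a source strategy $s\in\{n,v\}$ and an arbitrary variable $k$.
To treat both strategies together, we name the terms that are returned to a
continuation and the terms that are passed to a function.
\[
\begin{array}{l|l|l}
&s=v&s=n\\\hline
\text{\emph{answers} }R&\text{base terms}&\text{abstractions}\\
\text{\emph{operands} }P&\text{base terms}&\text{all terms}
\end{array}
\]
In both cases the source beta rule reads $(\lambda x.\,M)P\to M[x:=P]$.

The CPS translations of~\cite{ADPTV14} are as follows, with $f,g,h$ fresh. We put
$\tr{0}=0$ if $s=v$, and $\tr{x}=x$ if $s=n$. In all other cases,
\begin{align*}
\tr{R}&=\lambda f.\,f\,R^\circ,
 \qquad\text{where }x^\circ=x\text{ and }(\lambda x.\,M)^\circ=\lambda x.\,\tr{M},\\
\tr{o(M_i)}&=\lambda f.\,o(\tr{M_i})\,f,\\
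\tr{MN}&=\begin{cases}
 \lambda f.\,\tr{M}\,(\lambda g.\,\tr{N}\,(\lambda h.\,g\,h\,f))&\text{if }s=v,\\
 \lambda f.\,\tr{M}\,(\lambda g.\,g\,\tr{N}\,f)&\text{if }s=n.
\end{cases}
\end{align*}
For an operand, let $P^\bullet=P^\circ$ if $s=v$ and $P^\bullet=\tr{P}$ if $s=n$.
A value $V$ is represented in the target by $V:k$, which is linear in $V$, with
$R:k=k\,R^\circ$ and, if $s=n$, $x:k=x\,k$.

\begin{theorem}[Simulation and indifference]\label{th:sim}
Let $t\in\{n,v\}$, let $M$ be a term and $V$ a value.
\begin{enumerate}
\item If $M\to_s^*V$, then $\tr{M}\,k\to_t^*V:k$.
\item Let $S$ be an $s$-fragment and $S'$ a $t$-fragment such that
$\tr{N}\,k\in S'$ for all $N\in S$. If $M\in S$ and $M\Rightarrow_S^*V$, then
$\tr{M}\,k\Rightarrow_{S'}^*V:k$.
\end{enumerate}
\end{theorem}

For $t\ne s$ these are Theorems 3.7, 3.9, 3.24 and 3.25 of~\cite{ADPTV14}. For
$t=s$ they are its Corollaries 3.11 and 3.26. The proof takes the rest of this
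subsection.

\begin{lemma}\label{lem:subst}
$\tr{M[x:=P]}=\tr{M}[x:=P^\bullet]$ for every operand $P$.
\end{lemma}
\begin{proof}
By induction on $M$. If $M=x$, both sides are $\lambda f.\,f\,P^\circ$ for $s=v$,
and $\tr{P}$ for $s=n$. Otherwise $M$ and $M[x:=P]$ are translated by the same
clause, and the induction hypothesis applies to the immediate subterms.
\end{proof}

\emph{Evaluation contexts} are given by $E::=\Box\mid E[\Box N]\mid E[B\Box]$,
where the last form is allowed only for $s=v$. We write $E[M]$ for the result of
filling the hole with $M$. Each context has a \emph{continuation} $K_E$:
\[
K_\Box=k,\qquad
K_{E[B\Box]}=\lambda h.\,B^\circ\,h\,K_E,\qquad
K_{E[\Box N]}=\begin{cases}
 \lambda g.\,\tr{N}\,(\lambda h.\,g\,h\,K_E)&\text{if }s=v,\\
 \lambda g.\,g\,\tr{N}\,K_E&\text{if }s=n.
\end{cases}
\]
The terms $K_E$, $R^\circ$ and $P^\bullet$ are base terms. Contracting one
$\beta_v$-redex therefore gives the following transitions, the last one by
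Lemma~\ref{lem:subst}.
\begin{align*}
\tr{o(M_i)}\,K_E&\to_c o(\tr{M_i})\,K_E\tag{T1}\\
\tr{MN}\,K_E&\to_c\tr{M}\,K_{E[\Box N]}\tag{T2}\\
\tr{R}\,K_E&\to_c K_E\,R^\circ\tag{T3}\\
K_{E[\Box N]}\,R^\circ&\to_c\begin{cases}
 \tr{N}\,K_{E[R\Box]}&\text{if }s=v\\
 R^\circ\,\tr{N}\,K_E&\text{if }s=n\end{cases}\tag{T4}\\
K_{E[B\Box]}\,R^\circ&\to_c B^\circ\,R^\circ\,K_E\tag{T5}\\
(\lambda x.\,M)^\circ\,P^\bullet\,K_E&\to_c\tr{M[x:=P]}\,K_E\tag{T6}
\end{align*}
The one exception is (T1) for $s=v$ and $o=0$, whose two sides are equal. The
next definition runs (T1)--(T5) to the end, distributing over linear constructors
on the way.

\begin{definition}\label{def:run}
The term $\run{M}{E}$ is defined by
\begin{align*}
\run{o(M_i)}{E}&=o(\run{M_i}{E}),&
\run{R}{\Box}&=k\,R^\circ,\\
\run{MN}{E}&=\run{M}{E[\Box N]},&
\run{R}{E[B\Box]}&=B^\circ\,R^\circ\,K_E,\\
\run{x}{E}&=x\,K_E\quad\text{if }s=n,&
\run{R}{E[\Box N]}&=\begin{cases}
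 \run{N}{E[R\Box]}&\text{if }s=v,\\
 R^\circ\,\tr{N}\,K_E&\text{if }s=n.\end{cases}
\end{align*}
The \emph{weight} of $(M,E)$ is the size of $M$ plus the sizes of the terms $N$
in the frames $\Box N$ of $E$. It decreases at each recursive call, so the
definition is well founded.
\end{definition}

Unfolding the definition gives, for both strategies,
\begin{equation}\label{eq:unfold}
\run{V}{\Box}=V:k\qquad\text{and}\qquad
\run{RP}{E}=R^\circ\,P^\bullet\,K_E.\tag{$*$}
\end{equation}

\begin{example}
Let $\delta=\lambda x.\,xx$. For $s=n$ we get
$\run{\delta(y+z)}{\Box}=\delta^\circ\,\tr{y+z}\,k$, so the sum is passed whole.
For $s=v$ it is split:
\[
\run{\delta(y+z)}{\Box}=\run{y+z}{\delta\Box}
=\delta^\circ\,y\,k+\delta^\circ\,z\,k=\run{\delta y+\delta z}{\Box}.
\]
\end{example}

\begin{lemma}\label{lem:admin}
$\tr{M}\,K_E\to_c^*\run{M}{E}$.
\end{lemma}
\begin{proof}
By induction on the weight. If $M=o(M_i)$, then (T1) and $A_l$ lead to
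$o(\tr{M_i}\,K_E)$, and we use the induction hypothesis on each argument. If $M$
is an application, we use (T2) and the induction hypothesis. If $M=x$ and $s=n$,
the two sides are equal. If $M$ is an answer $R$, then (T3) leads to
$K_E\,R^\circ$, which is $\run{R}{E}$ when $E=\Box$. For the other contexts we
continue with (T4) or (T5), followed by the induction hypothesis in the first
case of (T4).
\end{proof}

The next lemma does not need the restriction to values in $A_l$, so we state it
without that restriction. Let $\rightsquigarrow_v$ be defined like $\to_v$, with
$A$ in place of $A_l$, and let $\rightsquigarrow_n$ be $\to_n$. Thus
${\to_s}\subseteq{\rightsquigarrow_s}$.

\begin{lemma}\label{lem:step}
If $M\rightsquigarrow_sM'$, then $\run{M}{E}\to_c^*\run{M'}{E}$ for every $E$. If
the step is algebraic, then $\run{M}{E}\to_L^*\run{M'}{E}$.
\end{lemma}
\begin{proof}
We prove both claims, for all $E$, by induction on the derivation of the step.
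\begin{itemize}
\item Rule $L$. The map $\run{-}{E}$ is linear, so Lemma~\ref{lem:linear}
applies.
\item Rule $A$. We have
$\run{o(M_i)\,N}{E}=o(\run{M_i}{E[\Box N]})=\run{o(M_iN)}{E}$.
\item Rule $A_r$ (so $s=v$). We have
$\run{B\,o(M_i)}{E}=o(\run{M_i}{E[B\Box]})=\run{o(BM_i)}{E}$.
\item Rule $\beta_s$. By \eqref{eq:unfold}, (T6) and Lemma~\ref{lem:admin},
\[
\run{(\lambda x.\,N)P}{E}\to_c\tr{N[x:=P]}\,K_E\to_c^*\run{N[x:=P]}{E}.
\]
\item Rule $\xi_o$. Use the linearity of $\run{-}{E}$ and the induction
hypothesis under $\xi_o$.
\item Rule $\xi_l$. Since $\run{QN}{E}=\run{Q}{E[\Box N]}$ for all $Q$, the claim
is the induction hypothesis at $E[\Box N]$.
\item Rule $\xi_r$ (so $s=v$). For all $N$, the term
$\run{VN}{E}=\run{V}{E[\Box N]}$ is $V$ with each component $B$ replaced by
$\run{N}{E[B\Box]}$. Use the induction hypothesis at each $E[B\Box]$, under
$\xi_o$.\qedhere
\end{itemize}
\end{proof}

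\begin{proof}[\bf Proof of Theorem~\ref{th:sim}]
(1) By Lemmas~\ref{lem:admin} and~\ref{lem:step},
\[
\tr{M}\,k\to_c^*\run{M}{\Box}\to_c^*\run{V}{\Box}=V:k,
\]
and $\to_c$ is contained in $\to_t$.

(2) For $N\in S$, Lemma~\ref{lem:admin} shows that $\run{N}{\Box}$ and all its
$\to_c^*$-reducts lie in $S'$, and that
$\tr{N}\,k\Rightarrow_{S'}^*\run{N}{\Box}$. It remains to see that
$N\Rightarrow_SN'$ implies $\run{N}{\Box}\Rightarrow_{S'}^*\run{N'}{\Box}$. If
$N\to_sN'$, this is Lemma~\ref{lem:step}. Otherwise $N'\to_sN$ by an algebraic
step, and the same lemma gives $\run{N'}{\Box}\to_L^*\run{N}{\Box}$. These are
algebraic steps within $S'$, so they can be reversed.
\end{proof}

This establishes every arrow of Figure~\ref{fig:square}.

\subsection{Completeness of the simulations}\label{sec:complete}
We now determine exactly which values a translated term can reach.

\begin{theorem}[Completeness]\label{th:complete}
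For $t\in\{n,v\}$, every term $M$ and every value $V$,
\[
\tr{M}\,k\to_t^*V:k\quad\text{if and only if}\quad M\rightsquigarrow_s^*V.
\]
\end{theorem}

For $s=n$ this contains~\cite[Theorem~3.30]{ADPTV14}. For $s=v$, the conclusion
$M\to_v^*V$ is claimed in~\cite[Theorem~3.17]{ADPTV14}
and~\cite[Theorem~4]{AP12}. That conclusion does not hold.

\begin{example}\label{ex:counter}
Let $s=v$ and $M=0\,\Omega$, where $\Omega=(\lambda x.\,xx)(\lambda x.\,xx)$.
By (T2) and $A_l$,
\[
\tr{0\,\Omega}\,k\to_c0\,K_{\Box\Omega}\to_c0=0:k.
\]
But $\Omega$ is not a value and $0$ is not a base term, so neither $A_l$ nor
$A_r$ applies to $0\,\Omega$. Its only $\to_v$-reduct is itself, and it never
reaches $0$. The faulty step is in~\cite[Lemma~A.5]{ADPTV14}, on the linearity of
continuations, where $A_l$ is used with an argument that need not be a value.
\end{example}

To prove the theorem we read the transitions (T1)--(T6) in the source language. A
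\emph{suspension} $T$ is an element of $\Lin(G)$, where $G$ is the set of nonzero
translations $\tr{M}$. These are base terms, so suspensions are values. Every
translation is a suspension. A \emph{state} is a term of one of the forms
\[
T\,K_E,\qquad K_E\,R^\circ,\qquad R^\circ\,P^\bullet\,K_E.
\]

\begin{lemma}\label{lem:unique}
The map $\tr{-}$ is injective. A state has only one of the three forms, and it
determines the data $T,E,R,P$ occurring in that form.
\end{lemma}
\begin{proof}
If $\tr{M}$ is not an abstraction, then $M=\tr{M}$. Otherwise
$\tr{M}=\lambda f.\,XY$. Then $M$ is an answer if $X=f$, has the form $o(M_i)$ if
$Y=f$, and is an application if neither holds. In each case the root symbol of
$M$ and the translations of its immediate subterms can be read at fixed
positions. So $\tr{-}$ is injective by induction, and hence so are $(-)^\circ$ and
$(-)^\bullet$. In the same way $K_E$ determines $E$: it is a variable only for
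$E=\Box$, and for $s=v$ the two kinds of innermost frame differ in whether the
body of $K_E$ has an application as its function part.

It remains to separate the forms. Only the third has an application as its
function part. For $s=n$, the first two have different arguments: $R^\circ$ is an
abstraction whose body is not an application, and no $K_E$ is such a term. For
$s=v$, they have different function parts. Indeed, a suspension that is a base
term is a translation $\lambda f.\,XY$, in which $X$ is not an application and
$Y$ is not of the shape $\lambda h.\,Z_1Z_2Z_3$. Now $K_\Box$ is not an
abstraction, $K_{E[B\Box]}$ fails the condition on $X$, and $K_{E[\Box N]}$ fails
the condition on $Y$.
\end{proof}

We may therefore define a linear map $\sigma$ on suspensions by
$\sigma(\tr{M})=M$, and a linear map $\rho$ on $\Lin(\text{states})$ by
\[
\rho(T\,K_E)=E[\sigma(T)],\qquad
\rho(K_E\,R^\circ)=E[R],\qquad
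\rho(R^\circ\,P^\bullet\,K_E)=E[RP].
\]
By definition $\rho(\tr{M}\,k)=M$. Also $\rho(V:k)=V$, since both sides are
linear in $V$ and agree on base terms.

\begin{lemma}\label{lem:back}
If $D\in\Lin(\text{states})$ and $D\to_tD'$, then $D'\in\Lin(\text{states})$ and
$\rho(D)\rightsquigarrow_s^*\rho(D')$.
\end{lemma}
\begin{proof}
By $\xi_l$ and $\xi_r$, the relation $\rightsquigarrow_s$ is closed under
evaluation contexts. Using $A$ or $A_r$ once for each frame, from the hole
outwards, we get
\begin{equation}\label{eq:distribute}
E[o(M_i)]\rightsquigarrow_s^*o(E[M_i]).\tag{$**$}
\end{equation}
If $D\to_LD'$, then Lemma~\ref{lem:linear} applies to $\rho$. Otherwise one
component reduces, so by linearity we may assume that $D$ is a state. Its
argument is a base term, which excludes $A_r$ and $\xi_r$. Only the following
steps are left.
\begin{itemize}
\item $D=T\,K_E$ and $T$ reduces to $T'$. As $T$ is a value, $T\to_LT'$. By
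Lemma~\ref{lem:linear}, $T'$ is a suspension and $\sigma(T)\to_L\sigma(T')$.
Hence $E[\sigma(T)]\rightsquigarrow_sE[\sigma(T')]$.
\item $D=o(T_i)\,K_E$ and $D'=o(T_i\,K_E)$. The claim is \eqref{eq:distribute}
with $M_i=\sigma(T_i)$.
\item $D$ is a beta redex and is contracted. If $D=T\,K_E$, then $T$ is an
abstraction, hence a translation, and the step is (T1), (T2) or (T3). If
$D=K_E\,R^\circ$, the step is (T4) or (T5). In these five transitions both sides
are states with the same image under $\rho$, namely $E[o(M_i)]$, $E[MN]$, $E[R]$,
$E[RN]$ and $E[BR]$ respectively.
\item $D=R^\circ\,P^\bullet\,K_E$ and $R^\circ\,P^\bullet$ reduces. As $R^\circ$
and $P^\bullet$ are base terms, the step is (T6). Its image under $\rho$ is
$E[(\lambda x.\,M)P]\rightsquigarrow_sE[M[x:=P]]$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:complete}]
If $\tr{M}\,k\to_t^*V:k$, then Lemma~\ref{lem:back} gives
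$M=\rho(\tr{M}\,k)\rightsquigarrow_s^*\rho(V:k)=V$. The converse follows from
Lemmas~\ref{lem:admin} and~\ref{lem:step}, as in Theorem~\ref{th:sim}(1).
\end{proof}

\subsection{The remaining simulations}\label{sec:rest}
The diagonals of Figure~\ref{fig:square}, and their converses, are obtained by
composition.

\begin{corollary}
Let $S$ be an $s$-fragment containing $M$, let $S'$ be a $t$-fragment containing
$\tr{M}\,k$, and let $V$ be a value.
\begin{enumerate}
\item If $M\to_s^*V$, then $\tr{M}\,k\Rightarrow_{S'}^*V:k$.
\item If $S$ is confluent and $M\Rightarrow_S^*V$, then $\tr{M}\,k\to_t^*V':k$
for some $V'$ with $V\to_L^*V'$.
\item If $s=n$ and $\tr{M}\,k\to_t^*V:k$, then $M\Rightarrow_S^*V$.
\item If $S'$ is confluent and $\tr{M}\,k\Rightarrow_{S'}^*V:k$, then
$M\rightsquigarrow_s^*V'$ for some $V'$ with $V\to_L^*V'$.
\end{enumerate}
\end{corollary}
\begin{proof}
Parts (1) and (2) combine Theorems~\ref{th:eq} and~\ref{th:sim}(1). Part (3)
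combines Theorems~\ref{th:complete} and~\ref{th:eq}(1). For (4),
Theorem~\ref{th:eq}(2) gives a common reduct $D$ of $\tr{M}\,k$ and $V:k$. By
Lemma~\ref{lem:back}, $M\rightsquigarrow_s^*\rho(D)$ and
$V\rightsquigarrow_s^*\rho(D)$. Values reduce only by $\to_L$, so we take
$V'=\rho(D)$.
\end{proof}

Example~\ref{ex:counter} shows that (3) fails for $s=v$, and that
$\rightsquigarrow_v$ cannot be replaced by $\to_v$ in (4). It suffices to take
the confluent fragments $S=\{0\,\Omega\}$ and
$S'=\{\tr{0\,\Omega}\,k,\ 0\,K_{\Box\Omega},\ 0\}$.

\section{Discussion and perspectives}\label{sec:disc}

\subsection{Comparing the proofs}
The proof in~\cite{ADPTV14} uses twenty-six lemmas for simulation and
completeness, and the present one uses six. Treating the two strategies together
accounts for part of the difference. The rest has two causes.

For simulation, the colon translation stops at $K\,R^\circ$, even when this term
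is an administrative redex. Its clause for an application must therefore inspect
the function part. Definition~\ref{def:run} contracts that redex too, which it
can do because it knows the context that $K$ stands for. One clause then serves
for all applications. The second case analysis in function position disappears,
as do the nested inductions, and the ring rules are never examined one by one.

For completeness, the earlier inverse translation is defined on a grammar of CPS
terms, and has to be proved compatible with the substitution of values and of
continuations. Here the states are parameterised by source terms and contexts,
and their beta steps are the transitions (T1)--(T6) already computed for
simulation. No further substitution lemma is needed.

\subsection{Conclusion}
The horizontal simulations follow from the linearity of $\run{M}{E}$ in $M$ and
from its uniform clause for applications. The ring rules enter only through
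Lemma~\ref{lem:linear}. The proofs therefore apply unchanged to any other set of
rules between expressions built from metavariables and linear constructors,
provided that no left-hand side is a lone metavariable and no right-hand side
introduces a new one.

\begin{thebibliography}{ADPTV14}

\bibitem[AD08]{AD08}
P.~Arrighi and G.~Dowek.
Linear-algebraic $\lambda$-calculus: higher-order, encodings, and confluence.
In \emph{RTA 2008}, LNCS 5117, 2008.

\bibitem[ADPTV14]{ADPTV14}
A.~Assaf, A.~D\'iaz-Caro, S.~Perdrix, C.~Tasson and B.~Valiron.
Call-by-value, call-by-name and the vectorial behaviour of the algebraic
$\lambda$-calculus.
\emph{Logical Methods in Computer Science}, 10(4:8):1--40, 2014.
arXiv:1005.2897.

\bibitem[Ama25]{Ama25}
R.~M. Amadio.
Operational methods in semantics. arXiv:2510.12295, 2025.

\bibitem[AP12]{AP12}
A.~Assaf and S.~Perdrix.
Completeness of algebraic CPS simulations.
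In \emph{DCM 2011}, EPTCS, 2012. arXiv:1207.7146.

\bibitem[DN04]{DN04}
O.~Danvy and L.~R. Nielsen.
Refocusing in reduction semantics. BRICS Report RS-04-26, 2004.

\bibitem[FF86]{FF86}
M.~Felleisen and D.~P. Friedman.
Control operators, the SECD-machine, and the $\lambda$-calculus.
In \emph{Formal Description of Programming Concepts III}, 1986.

\bibitem[Kri07]{Kri07}
J.-L. Krivine.
A call-by-name lambda-calculus machine.
\emph{Higher-Order and Symbolic Computation}, 20(3), 2007.

\bibitem[LYM26]{LYM26}
P.~Y. Lasnier, J.~Yallop and M.~O. Myreen.
A one-pass CPS transform with simulation on the nose.
In \emph{PADL 2026}, LNCS 16401, pages 21--38, 2026.

\bibitem[Mat19]{Mat19}
C.~Matache.
Program equivalence for algebraic effects via modalities.
arXiv:1902.04645, 2019.

\bibitem[Plo75]{Plo75}
G.~D. Plotkin.
Call-by-name, call-by-value and the $\lambda$-calculus.
\emph{Theoretical Computer Science}, 1(2):125--159, 1975.

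\bibitem[PP01]{PP01}
G.~D. Plotkin and J.~Power.
Adequacy for algebraic effects.
In \emph{FoSSaCS 2001}, LNCS 2030, 2001.

\bibitem[SF93]{SF93}
A.~Sabry and M.~Felleisen.
Reasoning about programs in continuation-passing style.
\emph{Lisp and Symbolic Computation}, 6(3--4), 1993.

\bibitem[SW97]{SW97}
A.~Sabry and P.~Wadler.
A reflection on call-by-value.
\emph{ACM Transactions on Programming Languages and Systems}, 19(6), 1997.

\bibitem[Vau09]{Vau09}
L.~Vaux.
The algebraic lambda calculus.
\emph{Mathematical Structures in Computer Science}, 19(5), 2009.

\end{thebibliography}
\end{document}
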